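# A short proof of Hartz's von Neumann inequality for homogeneous polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartz proved that von Neumann's inequality for $d\ge3$ commuting contractions and homogeneous polynomials of degree $n$ holds up to a factor $O_d((\log(n+1))^{d-3})$. We prove this in about a page, with the explicit factor $d\,(2+\frac12\log n)^{d-3}$. We estimate the partial derivatives and add them using Euler's identity, so no Fourier decomposition of the polynomial is needed. For three contractions the constant drops from $121$ to $3$. The same lemma also gives Hartz's Besov estimate and his limit theorem.

## 1. Introduction

For $p\in\mathbb C[z_1,\dots,z_d]$, let $\|p\|_\infty$ be the maximum of $|p|$ on the closed unit polydisc. The Schur–Agler norm $\|p\|_{\rm SA}$ is the supremum of $\|p(T)\|$ over all $d$-tuples $T$ of commuting contractions on Hilbert space. Let $C(d,n)$ be the least constant such that
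$$\|p\|_{\rm SA}\le C(d,n)\,\|p\|_\infty$$
for all homogeneous $p$ of degree $n$.

**Known results.** We have $\|p\|_{\rm SA}=\|p\|_\infty$ for $d=1$ by von Neumann [8] and for $d=2$ by Andô [1]. Equality fails for $d\ge3$, by examples of Kaijser–Varopoulos [12] and Crabb–Davie [2]. Dixon [3] and Knese [7] estimated $C(d,n)$ for fixed $n$ and large $d$. For fixed $d\ge 3$, the best known bound is the main theorem of Hartz [5, Theorem 1.1]:
$$C(d,n)\lesssim_d(\log(n+1))^{d-3}\qquad(n\ge1).\tag{1}$$
Here $\lesssim_d$ means inequality up to a constant depending only on $d$. In particular, $\sup_n C(3,n)<\infty$. Hartz obtained $C(3,n)\le121$, without trying to optimize the constant. A lower bound of about $1.23$ for $C(3,2)$ is given in [4]. The later papers [6, 7] quote (1), and I know of no proof other than the original one.

We give a simpler proof of (1), in the following explicit form.

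**Theorem 1.** *For all $d\ge3$ and $n\ge1$,*
$$C(d,n)\le d\,\Big(2+\tfrac12\log n\Big)^{d-3}.$$
*In particular, $C(3,n)\le3$ for every $n$.*

This implies (1), since $2+\frac12\log n\le4\log(n+1)$.

The only result we quote is the following classical inequality, which is also the starting point in [5].

**Andô's inequality [1].** *If $T_1,T_2$ are commuting contractions on a Hilbert space, then $\|q(T_1,T_2)\|\le\|q\|_\infty$ for all $q\in\mathbb C[z_1,z_2]$.*

**What is new.** The central step in [5] is a splitting lemma. It uses de la Vallée-Poussin kernels to cut $p$ recursively into $d$ pieces of controlled supremum norm, with the $j$th piece containing only high powers of $z_j$. We show that this step can be dropped. The partial derivatives satisfy a Bernstein inequality in the Schur–Agler norm, and Euler's identity $np=\sum_j z_j\partial_jp$ then gives the theorem at once. The proof and the constants are new; the exponent $d-3$ is Hartz's.

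**What is borrowed.** Lemma 2(a) is an operator version of the classical proof of Bernstein's inequality by the Fejér kernel; see the survey [11]. Writing a kernel as a product and applying Cauchy–Schwarz is a device from work of Peller [9], Daher and Pisier [10, Chapter 4], and Hartz [5, Proposition 2.5 and Remark 2.7(3)]. Substituting the operators one at a time also follows [10] and [5].

## 2. Proof of Theorem 1

Integrals over the unit circle $\mathbb T$ are taken with respect to normalized arc length. For $n\ge1$ and $0\le r\le1$, put
$$s_n(r)=1+r^2+\dots+r^{2n-2},\qquad L_n(r)=1+\int_0^r s_n(t)\,dt.$$
Convexity of $1/t$ gives $\frac1{2k+1}\le\frac12\int_k^{k+1}\frac{dt}t$ for $k\ge 1$. Hence
$$s_n(1)=n,\qquad L_n(1)=2+\sum_{k=1}^{n-1}\frac1{2k+1}\le2+\tfrac12\log n.\tag{2}$$

**Lemma 2.** *Let $A(w)=\sum_{k=0}^nA_kw^k$, where the $A_k$ are bounded operators on a Hilbert space, and suppose that $\|A(w)\|\le M$ on $\mathbb T$. Let $S$ commute with every $A_k$, and let $\|S\|\le r\le 1$. Write*
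$$A(S)=\sum_{k=0}^nA_kS^k,\qquad A'(S)=\sum_{k=1}^nkA_kS^{k-1}.$$
*Then*
$$\text{(a)}\quad\|A'(S)\|\le s_n(r)M,\qquad\qquad\text{(b)}\quad\|A(S)\|\le L_n(r)M.$$

*Proof.* (a) For unit vectors $x,y$ and $w\in\mathbb T$, put
$$u(w)=\sum_{i=0}^{n-1}w^{-i-1}S^ix,\qquad v(w)=\sum_{j=0}^{n-1}w^jS^{*j}y.$$
The powers of $w$ are orthonormal, so
$$\int_{\mathbb T}\langle A(w)u(w),v(w)\rangle=\sum_{k=1}^n\ \sum_{i+j=k-1}\langle S^jA_kS^ix,y\rangle=\langle A'(S)x,y\rangle.$$
The last step holds because the inner sum has $k$ terms, each equal to $\langle A_kS^{k-1}x,y\rangle$. Orthonormality also gives
$$\int_{\mathbb T}\|u\|^2=\sum_{i=0}^{n-1}\|S^ix\|^2\le s_n(r),$$
and likewise $\int_{\mathbb T}\|v\|^2\le s_n(r)$. By Cauchy–Schwarz, $|\langle A'(S)x,y\rangle|\le s_n(r)M$.

(b) We have $A(S)=A_0+\int_0^1A'(tS)S\,dt$ and $\|A_0\|=\|\int_{\mathbb T}A\|\le M$. By (a),
$$\|A(S)\|\le M+M\int_0^1s_n(tr)\,r\,dt=L_n(r)M.\qquad\square$$

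*Proof of Theorem 1.* Let $p$ be any polynomial of degree at most $n$. Let $T_1,\dots,T_d$ commute and have norms at most $r\le1$. (The theorem needs only $r=1$; general $r$ is used in Section 3.) For $2\le k\le d$, put
$$M_k=\max_{w_{k+1},\dots,w_d\in\mathbb T}\|p(T_1,\dots,T_k,w_{k+1},\dots,w_d)\|.$$
Andô's inequality gives $M_2\le\|p\|_\infty$.

For $3\le k\le d$ and fixed $w_{k+1},\dots,w_d\in\mathbb T$, the polynomial
$$A(w)=p(T_1,\dots,T_{k-1},w,w_{k+1},\dots,w_d)$$
has degree at most $n$ and norm at most $M_{k-1}$ on $\mathbb T$. Its coefficients commute with $S=T_k$. So Lemma 2(b) gives $M_k\le L_n(r)M_{k-1}$, and Lemma 2(a) with $k=d$ gives $\|(\partial_dp)(T)\|\le s_n(r)M_{d-1}$. Combining these bounds, and relabelling the variables, we get
$$\|(\partial_jp)(T)\|\le s_n(r)\,L_n(r)^{d-3}\,\|p\|_\infty\qquad(1\le j\le d).\tag{3}$$

Now let $p$ be homogeneous of degree $n$ and take $r=1$. By Euler's identity, (3) and (2),
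$$\|p(T)\|=\frac1n\Big\|\sum_{j=1}^dT_j\,(\partial_jp)(T)\Big\|\le d\,\Big(2+\tfrac12\log n\Big)^{d-3}\|p\|_\infty.\qquad\square$$

This completes the proof of the main theorem. For $d=3$, part (b) of the lemma is not needed.

## 3. Further consequences

Nothing in this section is needed for Theorem 1. We show that Lemma 2 also yields the other two theorems in the introduction of [5], and the band-limited estimate from which (1) is deduced there.

Let $d\ge3$. Write $R=\sum_jz_j\partial_j$, $\;q_r(z)=q(rz)$ and $\ell(r)=\log\frac1{1-r}$. Throughout, $T$ is a $d$-tuple of commuting contractions, and $p,q$ are polynomials of degree at most $n$, where $n\ge 1$. Applying (3) to the tuple $rT$ gives
$$\|(Rq)(rT)\|\le d\,r\,s_n(r)\,L_n(r)^{d-3}\,\|q\|_\infty.\tag{4}$$

**Corollary 3** ([5, Theorem 1.2]).
$$\|p\|_{\rm SA}\lesssim_d|p(0)|+\int_0^1\|(Rp)_r\|_\infty\,\ell(r)^{d-3}\,dr.$$

*Proof.* The operator $R$ multiplies homogeneous polynomials of degree $k$ by $k$, and $4k^2\int_0^1r^{2k-1}\log\frac1r\,dr=1$ for $k\ge1$. Therefore
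$$p(T)=p(0)I+4\int_0^1(R^2p)(r^2T)\,\log\frac1r\,\frac{dr}r.$$
Apply (4) to $q=(Rp)_r$, for which $(Rq)(rT)=(R^2p)(r^2T)$. Since $s_n(r)\le(1-r)^{-1}$ and $L_n(r)\le1+\ell(r)$, we obtain
$$\|p(T)\|\le|p(0)|+4d\int_0^1\varphi(r)\,\omega(r)\,dr,$$
where
$$\varphi(r)=\|(Rp)_r\|_\infty,\qquad\omega(r)=\frac{\log(1/r)}{1-r}\,(1+\ell(r))^{d-3}.$$
On $[\frac12,1)$ we have $\log(1/r)\le2(1-r)$ and $\ell\ge\frac12$, so $\omega\le2(3\ell)^{d-3}$ there. On $(0,\frac12]$ the function $\omega$ is integrable, with integral depending only on $d$. Since $\varphi$ is nondecreasing, for $r\le\frac12$ we also have
$$\varphi(r)\le\varphi(\tfrac12)\le2^{d-2}\int_{1/2}^1\varphi(t)\,\ell(t)^{d-3}\,dt.$$
Thus $\int_0^1\varphi\,\omega\lesssim_d\int_0^1\varphi\,\ell^{d-3}$. $\square$

**Corollary 4** ([5, Theorem 1.3]). *For every integer $m\ge0$,*
$$\|p\|_\infty\le\|(z_3\cdots z_d)^mp\|_{\rm SA}\le\Big(1+\frac{2n}{m+1}\Big)^{d-2}\|p\|_\infty.$$
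*In particular, the middle term tends to $\|p\|_\infty$ as $m\to\infty$.*

*Proof.* The lower bound follows by evaluating at points of $\mathbb T^d$.

For the upper bound, take $A,S,M$ as in Lemma 2 with $r=1$, and put $B(w)=w^{m+1}A(w)$. Then
$$(m+1)S^mA(S)=B'(S)-S^{m+1}A'(S).$$
Lemma 2(a) bounds the two terms on the right by $(m+n+1)M$ and $nM$. Hence
$$\|S^mA(S)\|\le\Big(1+\frac{2n}{m+1}\Big)M.$$
Now define $M_k$ as in Section 2 for the polynomial $(z_3\cdots z_d)^mp$. In each variable $z_k$ with $k\ge3$, this polynomial is $z_k^m$ times a polynomial of degree at most $n$. So $M_k\le(1+\frac{2n}{m+1})M_{k-1}$ for $3\le k\le d$, while $M_2\le\|p\|_\infty$ by Andô's inequality. $\square$

**Corollary 5** ([5, Theorem 3.4]). *Let $0\le m\le n$. If every monomial of $p$ has total degree in $[m,n]$, then*
$$\|p\|_{\rm SA}\le d\,\Big(5+\log\frac{n+1}{m+1}\Big)\Big(2+\tfrac12\log n\Big)^{d-3}\|p\|_\infty.$$

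*Proof.* The Schwarz lemma, applied to $\lambda\mapsto p(\lambda z)$, gives $\|p_r\|_\infty\le r^m\|p\|_\infty$. Checking on homogeneous parts, we see that
$$p(T)=p(0)I+2\int_0^1(Rp)(r^2T)\,\frac{dr}r.$$
So (4) with $q=p_r$ gives
$$\|p(T)\|\le\Big(1+2d\,L_n(1)^{d-3}\int_0^1r^ms_n(r)\,dr\Big)\|p\|_\infty.$$
The integral equals
$$\sum_{k=0}^{n-1}\frac1{m+2k+1}\le1+\frac12\log\frac{m+2n-1}{m+1}\le2+\frac12\log\frac{n+1}{m+1},$$
and the claim follows from (2). $\square$

**Matrix coefficients.** Andô's dilation theorem [1] gives his inequality for matrix-valued polynomials as well. All the proofs above therefore apply to such polynomials, with $I\otimes T_j$ in place of $T_j$ and with the same constants. This recovers the completely bounded form of (1) in [5, Remark 3.6(b)].

## 4. Comparison with the original proof

Hartz notes that his sharp one-variable theorem is not needed for (1), so the table lists only the steps of [5] that his proof of (1) requires. Numbers refer to the arXiv version.

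| Step in [5] | Replacement here |
|---|---|
| Bound for operator coefficients by factorization in $H^1$ (Lemma 2.4, Proposition 2.5) | Lemma 2(a), using two explicit finite sums |
| $L^1$ estimates for the Dirichlet kernel and for kernels adapted to a frequency band (Remark 2.7) | One integration of Lemma 2(a) |
| Successive substitution, starting from Andô's inequality (Proposition 3.1) | The same step |
| Recursive splitting by de la Vallée-Poussin kernels, and estimation of the pieces (Lemmas A.1 and 3.3, Theorem 3.4) | Euler's identity |

The reason no splitting is needed is that the weights $\alpha_1/n,\dots,\alpha_d/n$ already form a partition of unity on the exponents $\alpha$ with $|\alpha|=n$. The $j$th weight acts as $z_j\partial_j/n$, which Lemma 2(a) controls with no loss. Similarly, Corollary 3 does not use the dyadic description of weighted Besov norms developed in the appendix of [5].

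Some input of the strength of Andô's inequality is unavoidable. Homogenizing a polynomial in two variables and taking $T_3=I$ shows that the case $d=3$ of (1) implies Andô's inequality up to a constant (compare [6, Section 1]). Like [5], this paper does not decide whether von Neumann's inequality holds up to a constant for arbitrary polynomials in three variables.

## References

1. T. Andô, *On a pair of commutative contractions*, Acta Sci. Math. (Szeged) **24** (1963), 88–90.
2. M. J. Crabb and A. M. Davie, *Von Neumann's inequality for Hilbert space operators*, Bull. London Math. Soc. **7** (1975), 49–50.
3. P. G. Dixon, *The von Neumann inequality for polynomials of degree greater than two*, J. London Math. Soc. (2) **14** (1976), 369–375.
4. A. Grinshpan, D. S. Kaliuzhnyi-Verbovetskyi and H. J. Woerdeman, *Norm-constrained determinantal representations of multivariable polynomials*, Complex Anal. Oper. Theory **7** (2013), 635–654.
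5. M. Hartz, *On von Neumann's inequality on the polydisc*, Math. Ann. **391** (2025), 5235–5264; arXiv:2311.14548.
6. M. Hartz and Y. Wang, *On the Schur–Agler norm*, arXiv:2602.14047 (2026).
7. G. Knese, *Three radii associated to Schur functions on the polydisk*, arXiv:2410.21693 (2024).
8. J. von Neumann, *Eine Spektraltheorie für allgemeine Operatoren eines unitären Raumes*, Math. Nachr. **4** (1951), 258–281.
9. V. V. Peller, *Estimates of functions of power bounded operators on Hilbert spaces*, J. Operator Theory **7** (1982), 341–372.
10. G. Pisier, *Similarity Problems and Completely Bounded Maps*, 2nd ed., Lecture Notes in Math. 1618, Springer, 2001.
11. H. Queffélec and R. Zarouf, *On Bernstein's inequality for polynomials*, arXiv:1903.10801 (2019).
12. N. Th. Varopoulos, *On an inequality of von Neumann and an application of the metric theory of tensor products to operators theory*, J. Funct. Anal. **16** (1974), 83–100.
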